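\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\renewcommand{\mathcal}{\mathscr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fluctuation of superdiffusive elephant random walks]{A short proof of Gaussian fluctuation for superdiffusive elephant random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The elephant random walk copies a randomly chosen earlier step with probability $\alpha$, and otherwise takes a fresh, possibly biased, step. For $1/2<\alpha<1$ it develops a random drift of order $n^{\alpha}$. Kubota and Takei showed that the fluctuation around this drift obeys the central limit theorem and the law of the iterated logarithm. We give a short proof which uses no martingale version of either law. The steps are replaced by independent ones, at a cost controlled by one variance estimate. Read in reverse order, the independent steps form a Brownian path near time zero, and both laws are inherited from this path.
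\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Sch\"{u}tz and Trimper \cite{SchutzTrimper04} proposed the elephant random walk as a model of motion with unbounded memory. We work with a version whose bias may vary in time. Its steps $X_1,X_2,\cdots \in \{-1,+1\}$ are generated as follows:
\begin{itemize}
\item The initial step $X_1$ has mean $\beta \in [-1,1]$.
\item With probability $\alpha$, the step $X_{n+1}$ is a copy of one of $X_1,\cdots,X_n$, picked uniformly. With probability $1-\alpha$, it is a fresh sign with mean $\varepsilon_n \in [-1,1]$.
\end{itemize}
The position of the walker is $S_n:=X_1+\cdots+X_n$. The memory acts on the scale
\begin{equation} \label{eq:an}
a_n:=\prod_{k=1}^{n-1}\left(1+\dfrac{\alpha}{k}\right) \sim \dfrac{n^{\alpha}}{\Gamma(\alpha+1)},
\end{equation}
where $\sim$ indicates that the ratio of the two sides tends to $1$.

Let us recall what is known. The unbiased walk is asymptotically normal for $\alpha \leq 1/2$, while for $1/2<\alpha<1$ the martingale $(S_n-E[S_n])/a_n$ has a nondegenerate limit $W$; see \cite{BaurBertoin16,Bercu18,Colettietal17}. In the latter regime, Kubota and Takei \cite{KubotaTakei19} proved the central limit theorem (CLT) and the law of the iterated logarithm (LIL) for $S_n-E[S_n]-W \cdot a_n$, allowing a convergent bias. They first obtain a strong law for $S_n$, and then verify the hypotheses of Heyde's CLT and LIL for martingale tails \cite[Theorem 1 (b)]{Heyde77}, which carry the main weight of the proof. Extensions are given in \cite{Bertenghi21,Shiozawa22,TokumitsuYano25}, and Heyde's theorem is again the key tool in \cite{Bertenghi21,TokumitsuYano25}. For the unbiased walk, Zhang \cite{Zhang24} derives both laws, and a strong approximation with a polynomial rate, from a general Gaussian approximation theorem for recursive stochastic algorithms.

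The purpose of this note is to prove the theorem of Kubota and Takei without such machinery. We construct a Brownian motion $B$ and random times $\tau_n \downarrow 0$, asymptotic to a deterministic sequence, such that
\begin{equation} \label{eq:Representation}
S_n-E[S_n]-W \cdot a_n=-a_n B(\tau_n)+o(\sqrt{n}) \quad \mbox{a.s.}
\end{equation}
The CLT is then Brownian scaling, and the LIL is Khinchin's law at time zero. Apart from the convergence of $L^2$-bounded martingales, we need only three textbook facts on Brownian motion.

The idea is the following. Each step can be realized as the exit point of a Brownian path from an interval. If these paths are joined in their natural order, then the fluctuation is an increment of a Brownian motion just \emph{before} a stopping time, where Khinchin's law cannot be invoked. Joining them in reverse order moves this increment to time zero. The reversal is legitimate when the steps are independent, so we first couple the walk with independent steps having the same means.

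The individual devices are classical. Embedding by exit times is due to Skorokhod, and its use for the LIL to Strassen \cite{Strassen64}. Limit laws for tails of independent series go back to Chow and Teicher \cite{ChowTeicher73} and Barbour \cite{Barbour74}, and Brownian embeddings of reverse martingales are treated by Scott and Huggins \cite{ScottHuggins83}. The martingale in Lemma \ref{lem:Martingale} is the one used in \cite{KubotaTakei19}. Our contribution is the reduction to independent steps, which makes the elementary reversed embedding available for the elephant random walk.

Section \ref{sec:Results} states the theorem, and section \ref{sec:Proof} proves it. The appendix contains a lemma on series, with its proof, and the three facts on Brownian motion.

\section{Results}
\label{sec:Results}

Write $\mathcal{F}_n:=\sigma(X_1,\cdots,X_n)$, with $\mathcal{F}_0$ trivial. The law of the walk is determined by
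\begin{equation} \label{eq:Model}
E[X_k \mid \mathcal{F}_{k-1}]=m_k, \quad \mbox{where} \quad m_1:=\beta, \quad m_{n+1}:=\alpha \cdot \dfrac{S_n}{n}+(1-\alpha)\varepsilon_n .
\end{equation}
Put $\phi(t):=\sqrt{2t\log\log t}$ and $\widehat{\phi}(t):=\sqrt{2t\log|\log t|}$, and let $\stackrel{\text{d}}{\to}$ stand for convergence in distribution.

\begin{theorem}[Kubota and Takei \cite{KubotaTakei19}] \label{thm:Main}
Suppose that $1/2<\alpha<1$ and $\varepsilon_n \to \varepsilon \in (-1,1)$, and set $\sigma^2:=\dfrac{1-\varepsilon^2}{2\alpha-1}$. Then $(S_n-E[S_n])/a_n$ converges a.s. and in $L^2$ to a random variable $W$ with positive variance. Moreover,
\begin{equation} \label{eq:CLT}
\dfrac{S_n-E[S_n]-W \cdot a_n}{\sqrt{\sigma^2 n}} \stackrel{\text{d}}{\to} N(0,1),
\end{equation}
and
\begin{equation} \label{eq:LIL}
\limsup_{n \to \infty} \pm \dfrac{S_n-E[S_n]-W \cdot a_n}{\phi(\sigma^2 n)}=1 \quad \mbox{a.s.}
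\end{equation}
\end{theorem}

No rate is assumed for the convergence of $\varepsilon_n$. In \cite{KubotaTakei19} the bias is nonnegative, but its sign plays no role below.

\begin{remark}
In Theorem 2.3 of the arXiv version of \cite{KubotaTakei19}, the denominator in the LIL is printed as $a_n \cdot \widehat{\phi}(\sigma^2 n)$. This is a misprint, since that ratio tends to $0$ by \eqref{eq:LIL}. The proof given there yields the denominator $a_n \cdot \widehat{\phi}(\sigma^2 n/a_n^2)$, which is asymptotic to $\phi(\sigma^2 n)$.
\end{remark}

\section{Limit theorems}
\label{sec:Proof}

The hypotheses of Theorem \ref{thm:Main} are in force throughout. Define
\[
\mu_k:=E[X_k]=E[m_k], \qquad d_k:=\dfrac{X_k-m_k}{a_k}, \qquad M_n:=\dfrac{S_n-E[S_n]}{a_n}.
\]

\begin{lemma} \label{lem:Martingale}
The sequence $\{M_n\}$ converges a.s. and in $L^2$ to $W:=\sum_{k \geq 1} d_k$, which has positive variance, and $W-M_n=\sum_{k>n}d_k$. Furthermore,
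\[
E[|m_k-\mu_k|]=O(k^{\alpha-1}) \quad \mbox{and} \quad \lim_{k \to \infty}\mu_k=\varepsilon .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Model}, $S_{n+1}=(1+\alpha/n)S_n+(1-\alpha)\varepsilon_n+a_{n+1}d_{n+1}$. Subtracting the mean and dividing by $a_{n+1}$ gives $M_{n+1}=M_n+d_{n+1}$, and $M_1=d_1$. The $d_k$ are martingale differences with $E[d_k^2]=E[1-m_k^2]/a_k^2$. These variances are summable because $2\alpha>1$, and positive for large $k$ because $|\varepsilon|<1$. This proves the first assertion.

Next, $m_{n+1}-\mu_{n+1}=\alpha a_n M_n/n$, and $\{M_n\}$ is bounded in $L^2$, so $E[|m_k-\mu_k|]=O(k^{\alpha-1})$. Finally,
\[
\mu_{n+1}-\varepsilon=\dfrac{\alpha}{n}\sum_{k=1}^n(\mu_k-\varepsilon)+(1-\alpha)(\varepsilon_n-\varepsilon).
\]
Hence the finite number $L:=\limsup_k|\mu_k-\varepsilon|$ satisfies $L \leq \alpha L$, and $L=0$.
\end{proof}

By Lemma \ref{lem:Martingale} and \eqref{eq:an}, the positive nonincreasing sequence $\{s_n\}$ defined by
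\begin{equation} \label{eq:sn}
s_n^2:=\sum_{k>n}\dfrac{1-\mu_k^2}{a_k^2} \quad \mbox{satisfies} \quad s_n^2 \sim \dfrac{\sigma^2 n}{a_n^2}.
\end{equation}

\subsection{Coupling with independent steps}

Take independent standard Brownian motions $B_0,B_1,B_2,\cdots$. For $k \geq 1$ and $x \in [-1,1]$, run the path $x+a_kB_k(\cdot)$ until it first hits $\{-1,+1\}$. Denote the hitting time by $\theta_k(x)$ and the point hit by $\xi_k(x)$. By (B1) of the appendix, $E[\xi_k(x)]=x$. A path which exits at $+1$ still does so when it is shifted upward, so $\xi_k(x)$ is nondecreasing in $x$. Therefore
\begin{equation} \label{eq:Monotone}
E[(\xi_k(x)-\xi_k(y))^2]=2E[|\xi_k(x)-\xi_k(y)|]=2|x-y|.
\end{equation}
Now define
\[
X_k:=\xi_k(m_k), \qquad Y_k:=\xi_k(\mu_k), \qquad \theta_k:=\theta_k(\mu_k),
\]
where $m_k$ is computed recursively from $X_1,\cdots,X_{k-1}$ by the formula in \eqref{eq:Model}. With $\mathcal{G}_k:=\sigma(B_1,\cdots,B_k)$, we have $E[X_k \mid \mathcal{G}_{k-1}]=m_k$. Thus $\{X_k\}$ has the law of the elephant steps, and it suffices to prove the theorem for this version.

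Since $\mu_k$ is deterministic, $Y_k$ and $\theta_k$ depend on $B_k$ alone. The variables $B_k(\theta_k)=(Y_k-\mu_k)/a_k$ are independent and centered, and both the variance of $B_k(\theta_k)$ and the mean of $\theta_k$ equal $(1-\mu_k^2)/a_k^2$. Hence the series
\[
R_n:=\sum_{k>n}B_k(\theta_k), \qquad \tau_n:=\sum_{k>n}\theta_k \qquad (n \geq 0)
\]
converge a.s., and $E[\tau_n]=s_n^2$.

\begin{lemma} \label{lem:Coupling}
Almost surely, $W-M_n=R_n+o(s_n)$ and $\tau_n \sim s_n^2$.
\end{lemma}

\begin{proof}
Let $Z_k:=d_k-B_k(\theta_k)$. Then
\[
a_kZ_k=(X_k-Y_k)-E[X_k-Y_k \mid \mathcal{G}_{k-1}],
\]
so the $Z_k$ are martingale differences. Applying \eqref{eq:Monotone} conditionally on $\mathcal{G}_{k-1}$, and then Lemma \ref{lem:Martingale} and \eqref{eq:sn}, we get
\[
\dfrac{E[Z_k^2]}{s_k^2} \leq \dfrac{E[(X_k-Y_k)^2]}{a_k^2s_k^2}=\dfrac{2E[|m_k-\mu_k|]}{a_k^2s_k^2}=O(k^{\alpha-2}).
\]
This is summable because $\alpha<1$. Lemma \ref{lem:Tail} with $b_k=s_k$ gives the first claim. By (B1), $E[\theta_k^2]/s_k^4 \leq C/(a_ks_k)^4=O(k^{-2})$. The same lemma, applied to $\theta_k-E[\theta_k]$ with $b_k=s_k^2$, gives $\tau_n-s_n^2=o(s_n^2)$.
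\end{proof}

\subsection{Reversing the order of the steps}

\begin{lemma} \label{lem:Reverse}
There is a standard Brownian motion $B$ such that, almost surely, for all $n \geq 1$,
\begin{equation} \label{eq:Reverse}
B(\tau_n)=R_n, \quad \mbox{and} \quad |B(t)-R_n| \leq \dfrac{2}{a_n} \quad \mbox{for $t \in [\tau_n,\tau_{n-1}]$.}
\end{equation}
\end{lemma}

\begin{proof}
We join the stopped paths in the order $\cdots,B_3,B_2,B_1$, and continue with $B_0$. That is, with $\theta_0:=+\infty$, we set $B(0):=0$ and
\[
B(\tau_n+u):=R_n+B_n(u) \quad \mbox{for $n \geq 0$ and finite $u \in [0,\theta_n]$.}
\]
The pieces match because $\tau_n+\theta_n=\tau_{n-1}$ and $R_n+B_n(\theta_n)=R_{n-1}$ for $n \geq 1$. They cover $(0,\infty)$ because $0<\tau_n \downarrow 0$. Since $|\mu_n+a_nB_n(u)| \leq 1$ for $u \leq \theta_n$, we have \eqref{eq:Reverse}. As $R_n \to 0$, this also shows that $B$ is continuous at $0$.

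The process $B^{(n)}(t):=B(\tau_n+t)-B(\tau_n)$ follows $B_n$ up to its stopping time $\theta_n$, and then follows the increments of $B^{(n-1)}$. The latter is a function of $B_0,\cdots,B_{n-1}$, and so is independent of $B_n$. Starting from $B^{(0)}=B_0$, induction and (B2) show that every $B^{(n)}$ is a Brownian motion. By continuity, $B^{(n)}(t) \to B(t)$ for all $t$, a.s. Hence $B$ has Brownian finite-dimensional distributions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The assertion on $W$ is in Lemma \ref{lem:Martingale}. By Lemmas \ref{lem:Coupling} and \ref{lem:Reverse},
\[
S_n-E[S_n]-W \cdot a_n=-a_n(W-M_n)=-a_n\{B(\tau_n)+o(s_n)\} \quad \mbox{a.s.,}
\]
which is \eqref{eq:Representation}. By \eqref{eq:sn}, $a_ns_n \sim \sqrt{\sigma^2 n}$. Also $|\log s_n^2| \sim (2\alpha-1)\log n$, so $a_n\widehat{\phi}(s_n^2) \sim \phi(\sigma^2 n)$. It therefore remains to show that
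\begin{equation} \label{eq:Goal}
\dfrac{B(\tau_n)}{s_n} \stackrel{\text{d}}{\to} N(0,1) \quad \mbox{and} \quad \limsup_{n \to \infty}\pm\dfrac{B(\tau_n)}{\widehat{\phi}(s_n^2)}=1 \quad \mbox{a.s.}
\end{equation}

For $\eta>0$ and $0<\delta<1$, Brownian scaling gives
\[
P\left(|B(\tau_n)-B(s_n^2)|>\eta s_n\right) \leq P\left(\left|\dfrac{\tau_n}{s_n^2}-1\right|>\delta\right)+P\left(\sup_{|t-1| \leq \delta}|B(t)-B(1)|>\eta\right).
\]
The right side vanishes as $n \to \infty$ and then $\delta \downarrow 0$. Since $B(s_n^2)/s_n$ is standard normal, the first part of \eqref{eq:Goal} follows.

Almost surely, $\tau_{n-1} \sim \tau_n \sim s_n^2$. Thus, uniformly in $t \in [\tau_n,\tau_{n-1}]$, we have $\widehat{\phi}(t) \sim \widehat{\phi}(s_n^2)$, and $B(t)=B(\tau_n)+o(s_n)$ by \eqref{eq:Reverse} and \eqref{eq:sn}. These intervals cover $(0,\tau_0]$, so (B3) yields
\[
\limsup_{n \to \infty}\pm\dfrac{B(\tau_n)}{\widehat{\phi}(s_n^2)}=\limsup_{t \downarrow 0}\pm\dfrac{B(t)}{\widehat{\phi}(t)}=1 \quad \mbox{a.s.} \qedhere
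\]
\end{proof}

\appendix

\section{}

\subsection{A lemma on series}

The following combines martingale convergence with the tail form of Kronecker's lemma \cite[Lemma 1 (ii)]{Heyde77}. The same combination appears in \cite{KubotaTakei19}.

\begin{lemma} \label{lem:Tail}
Let $\{Z_k\}$ be martingale differences, and let $\{b_k\}$ be a positive nonincreasing sequence with $\sum_k E[Z_k^2]/b_k^2<+\infty$. Then $\sum_{k>n}Z_k=o(b_n)$ a.s.
\end{lemma}

\begin{proof}
The series $\sum_k Z_k/b_k$ is an $L^2$-bounded martingale, so $r_n:=\sum_{k>n}Z_k/b_k \to 0$ a.s. Since $Z_k=b_k(r_{k-1}-r_k)$, for $N>n$ we have
\[
\left|\sum_{k=n+1}^N Z_k\right|=\left|b_{n+1}r_n-\sum_{k=n+1}^{N-1}(b_k-b_{k+1})r_k-b_Nr_N\right| \leq 2b_n\sup_{k \geq n}|r_k|.
\]
This gives both the convergence of $\sum_k Z_k$ and the estimate.
\end{proof}

\subsection{Facts on Brownian motion}

Let $B$ be a standard Brownian motion. For the following, see e.g. \cite[Chapters 2 and 5]{MortersPeres10}.

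\begin{itemize}
\item[(B1)] (Exit from an interval) For $x \in [-1,1]$ and $a>0$, the first time $\theta$ at which $x+aB$ hits $\{-1,+1\}$ satisfies
\[
E[B(\theta)]=0, \qquad E[\theta]=\dfrac{1-x^2}{a^2}, \qquad E[\theta^2] \leq \dfrac{C}{a^4},
\]
with an absolute constant $C$. (For the last bound, use scaling and compare with the exit time of $B$ from $(-2,2)$, which has an exponential tail.)
\item[(B2)] (Strong Markov property) If $\theta$ is a finite stopping time of $B$, and $B'$ is a standard Brownian motion independent of $B$, then $t \mapsto B(t \wedge \theta)+B'((t-\theta)^+)$ is a standard Brownian motion.
\item[(B3)] (Khinchin's law at time zero) $\displaystyle \limsup_{t \downarrow 0}\pm B(t)/\widehat{\phi}(t)=1$ a.s.
\end{itemize}

\end{document}
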